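\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\pth}{\rightsquigarrow}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
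\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\XX}{\mathbb X}

\begin{document}
\sloppy
\title{Cluster categories with a fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a $\tau_2$-finite algebra of global dimension at most two over an algebraically closed field, with generalized cluster category $\cC_\La$. We prove that the natural functor $\Der(\La)\to\cC_\La$ is dense if and only if $\La$ is piecewise hereditary, as conjectured by Amiot and Oppermann. The proof moves the question into module categories of triangular matrix algebras of global dimension at most two.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite dimensional hereditary algebra over an algebraically closed field $k$. The cluster category $\cC_H$ of \cite{BMRRT} is the orbit category of $\Der(H)$ under $F=\tau^{-1}[1]$, and it is triangulated by a theorem of Keller \cite{K}. Computations in $\cC_H$ are usually made in a fundamental domain, that is, in a subcategory of $\Der(H)$ containing exactly one representative of each indecomposable object of $\cC_H$. The same can be done for every piecewise hereditary algebra, by which one means an algebra derived equivalent to a hereditary abelian category.

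For an algebra $\La$ of global dimension at most $2$ the orbit category $\Der(\La)/F$ need not be triangulated. Amiot \cite{A} defined the cluster category $\cC_\La$ as its triangulated hull, and showed that it is Hom-finite and has a cluster tilting object when $\La$ is $\tau_2$-finite. There is again a triangle functor $\pi:\Der(\La)\to\cC_\La$, and $\cC_\La$ has a fundamental domain in $\Der(\La)$ precisely when $\pi$ is dense.

The image of $\pi$ was studied by Amiot and Oppermann in \cite{AO}. They described it by means of gradable modules, and conjectured that $\pi$ is dense only when $\La$ is piecewise hereditary. They confirmed this when the quiver of $\La$ has an oriented cycle, and also under a fractional Calabi--Yau hypothesis. The analogous question with the shift in place of $F$ was treated for quadratic monomial algebras in \cite{S}. To our knowledge the conjecture has remained open.

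We prove the conjecture for all $\tau_2$-finite algebras of global dimension at most $2$ (Theorem \ref{main}). We also show that if such an algebra is not piecewise hereditary, then $\Der(\La)/F$ has no triangulated structure at all for which the projection is a triangle functor.

Our method has points in common with work of Cappa, Platzeck and Reiten \cite{CPR}, which builds on \cite{ABST} and \cite{ABS}. They place the fundamental domain of $\cC_H$ among the modules over a triangular matrix algebra with a semisimple corner and of global dimension at most $2$. They then compute with triples, and read off from relations the morphisms which only appear in the orbit category. Triangular matrix algebras also appear in our proof, in the step of an induction. We write $\La$ as a one-point extension of a piecewise hereditary algebra $B$, and place finite parts of a fundamental domain of $\cC_B$ among the modules over triangular matrix algebras derived equivalent to $\La$. There, cycles of second extensions produce objects outside the image of $\pi$. In order to choose the fundamental domain we need a second triangular matrix algebra $\Gamma$, with corner $k\times k$.

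The paper is organized as follows. In section 2 we recall the connection with gradable modules and show that density of $\pi$ excludes cycles of second extensions. In section 3 we define $\Gamma$ and compare its modules with those of $\La$. Section 4 deals with paths and fundamental domains in the piecewise hereditary case. In section 5 we prove the theorem.

\section{Gradable modules}

In this section we translate the density of $\pi$ into a property of modules and draw two consequences. Algebras are basic and finite dimensional over $k$, except possibly for the tensor algebras defined below. Modules are finite dimensional left modules, and $D=\Hom_k(-,k)$. For an algebra $\La$ of finite global dimension we denote by $\nu$ the Serre functor of $\Der(\La)$, so that $\tau=\nu[-1]$ and $F=\nu^{-1}[2]$. We write $\Ext^i(X,Y)$ for $\Hom(X,Y[i])$.

A \emph{path} is a sequence of nonzero morphisms between indecomposable objects. We write $X\pth Y$ if there is a path from $X$ to $Y$, and then call $X$ a \emph{predecessor} of $Y$ and $Y$ a \emph{successor} of $X$. A path $X\to Z\to Y$ is called \emph{short}. Isomorphisms are allowed in paths.

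Assume that $\gldim\La\le2$. Let $E=E_\La=\Ext^2_\La(D\La,\La)$, and let $\wt\La=\bigoplus_{d\ge0}E^{\otimes d}$ be the tensor algebra of $E$ over $\La$. As a graded algebra it is opposite to $\bigoplus_{d\in\mathbb Z}\Hom(\La,F^d\La)$. The algebra $\La$ is \emph{$\tau_2$-finite} if $\wt\La$ is finite dimensional. In this case the following is known from \cite{A} and \cite{KR}. The category $\cC_\La$ is Hom-finite, and
$$\Hom_{\cC_\La}(\pi X,\pi Y)=\bigoplus_{d\in\mathbb Z}\Hom(X,F^dY).$$
The object $\pi\La$ is cluster tilting, so in particular
\begin{equation}\label{rigid}
\Hom(\La,F^d\La[1])=0\quad\text{for all }d\in\mathbb Z.
\end{equation}
Finally, $\Hom(\pi\La,-)$ induces an equivalence $\cC_\La/\add\pi\La[1]\to\mod\wt\La$.

For $X$ in $\Der(\La)$ we obtain a graded $\wt\La$-module $\wt X=\bigoplus_d\Hom(\La,F^dX)$. A module is \emph{gradable} if it admits a grading. We recall from \cite{GG} that a finite dimensional $\mathbb Z$-graded algebra has homogeneous radical, and is local if its part of degree zero is local. Hence direct summands of gradable modules are gradable.

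We say that $\La$ \emph{satisfies} (G) if $\gldim\La\le2$, $\La$ is $\tau_2$-finite and every $\wt\La$-module is gradable. The relation between (G) and density is due to Amiot and Oppermann \cite{AO}. We include the argument in the form we need.

\begin{lem}\label{dense}
Let $\La$ be $\tau_2$-finite with $\gldim\La\le2$.

(a) If $X\in\Der(\La)$ is indecomposable, then $\wt X$ is indecomposable or zero.

(b) If $\La$ satisfies {\rm(G)}, then $\pi$ is dense.

(c) Suppose that $\Der(\La)/F$ has a triangulated structure for which the projection is a triangle functor, as is the case when $\pi$ is dense. Then every algebra $\La'$ derived equivalent to $\La$ with $\gldim\La'\le2$ satisfies {\rm(G)}.
\end{lem}

\begin{proof}
(a) The graded algebra $\End(\pi X)$ is local, since its part of degree zero is local, and $\End(\wt X)$ is a factor of it.

(b) Let $Z\in\cC_\La$ be indecomposable and not in $\add\pi\La[1]$. The module $\Hom(\pi\La,Z)$ has a graded projective presentation, which comes from a morphism in $\add\{F^d\La: d\in\mathbb Z\}$. If $X$ is the cone of this morphism, then $\wt X\cong\Hom(\pi\La,Z)$ by (\ref{rigid}). Thus $Z$ is a summand of $\pi X$. We saw in (a) that $\pi$ preserves indecomposability, so $Z$ is the image of a summand of $X$.

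(c) Identify $\Der(\La')$ with $\Der(\La)$, and let $\mathcal O$ be the orbit category. Then $\wt{\La'}=\End_{\mathcal O}(\La')^{op}$ is finite dimensional, and (\ref{rigid}) holds for $\La'$. A projective presentation of a $\wt{\La'}$-module $N$ comes from a morphism in $\mathcal O$ between objects of $\add\La'$. If $X$ is its cone in $\mathcal O$, then $N\cong\Hom_{\mathcal O}(\La',X)$, which is graded.
\end{proof}

A $\wt\La$-module is a pair $(X,\theta)$ with $X\in\mod\La$ and $\theta\in\Hom_\La(E\otimes X,X)$. A grading of it is a decomposition $X=\bigoplus X_d$ in $\mod\La$ with $\theta(E\otimes X_d)\subseteq X_{d+1}$. The complex $FX$ has no cohomology in positive degrees, and $H^0(FX)=E\otimes X$. So Serre duality gives an isomorphism
\begin{equation}\label{dual}
\Hom_\La(E\otimes X,X')\cong\Hom(FX,X')\cong D\Ext^2_\La(X',X),
\end{equation}
functorial in the $\La$-modules $X$ and $X'$.

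\begin{prop}\label{cycle}
If $\La$ satisfies {\rm(G)}, then there are no indecomposable $\La$-modules $X_1,\dots,X_r,X_{r+1}=X_1$, with $r\geq1$, such that $\Ext^2_\La(X_i,X_{i+1})\ne0$ for all $i$.
\end{prop}

\begin{proof}
Suppose there is such a cycle, and choose $r$ minimal. Then $X_1,\dots,X_r$ are pairwise nonisomorphic, and $\Ext^2(X_i,X_j)=0$ unless $j\equiv i+1$ modulo $r$. By (\ref{dual}) we have $\Hom(E\otimes X_j,X_i)\neq0$ exactly when $j\equiv i+1$. Choose nonzero maps $\theta_i:E\otimes X_{i+1}\to X_i$, and put $X=\bigoplus X_i$ and $\theta=\sum\theta_i$.

Since $(X,\theta)$ is gradable, there are an automorphism $g$ of $X$ and integers $d_i$ such that $\theta'=g\theta(E\otimes g^{-1})$ has degree one when $X_i$ is placed in degree $d_i$. Let $g_{ij}:X_j\to X_i$ be the components of $g$. For $j\ne i$ the map $g_{ij}\theta_j$ lies in $\Hom(E\otimes X_{j+1},X_i)=0$. Hence the component of $\theta'$ from $E\otimes X_{i+1}$ to $X_i$ is
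$$g_{ii}\,\theta_i\,(E\otimes (g^{-1})_{i+1,i+1}).$$
The diagonal components of $g$ and $g^{-1}$ are invertible, because $X$ is basic. So this map is nonzero, and $d_i=d_{i+1}+1$ for all $i$ modulo $r$. This is impossible.
\end{proof}

As a consequence we recover a result of \cite{AO}.

\begin{cor}\label{acyclic}
If $\La$ satisfies {\rm(G)}, then its quiver has no oriented cycles.
\end{cor}

\begin{proof}
Let $\Sigma$ be the set of indecomposable projective modules $Q$, up to isomorphism, for which there is an infinite sequence $\cdots\to Q_2\to Q_1\to Q$ of nonzero nonisomorphisms between indecomposable projective modules. If the quiver has an oriented cycle, then $\Sigma$ is not empty.

For $Q\in\Sigma$ choose such a sequence, and let $n\geq 1$ be maximal such that the composition $g:Q_n\to Q$ is nonzero. Then $X_Q=\operatorname{Coker}g$ has the same simple top as $Q$, and $\Ker g=\Omega^2X_Q$ is projective. The map $Q_{n+1}\to Q_n$ has its image in $\Ker g$, so $\Ker g$ has a summand $Q'$ in $\Sigma$. Therefore $\Ext^2(X_Q,Q'/\rad Q')\ne0$. Since $\Ext^2(X_Q,-)$ is right exact, also $\Ext^2(X_Q,X_{Q'})\ne0$. As $\Sigma$ is finite, iteration gives a cycle, contrary to Proposition \ref{cycle}.
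\end{proof}

\section{The algebra $\Gamma$}

In this section we consider a one-point extension
$\La=B[M]=\begin{pmatrix}k&0\\ M&B\end{pmatrix}$.
We have $\gldim\La\le2$ if and only if $\gldim B\le2$ and $\pd M\le1$. The $\La$-modules are the triples $(W,Y,f)$, where $W$ is a vector space, $Y\in\mod B$ and $f:M\otimes_kW\to Y$. We identify $Y$ with $(0,Y,0)$, which makes $\Der(B)$ a full subcategory of $\Der(\La)$.

The module $P=(k,M,1)$ is projective with radical $M$, and its top $S=(k,0,0)=\nu P$ is injective. Since $\Hom(P,-)$ vanishes on $\Der(B)$, there is a functorial isomorphism
\begin{equation}\label{SM}
\Hom(S[-1],Y)\cong\Hom(M,Y)\quad\text{for }Y\in\Der(B).
\end{equation}
Let $X=(W,Y,f)$ and $X'=(W',Y',f')$. As $S$ is injective, $\Ext^2_\La(X,X')\cong\Ext^2_\La(X,Y')$. Applying $\Hom(-,Y')$ to $0\to Y\to X\to S\otimes W\to0$ and using (\ref{SM}), we get an exact sequence
\begin{equation}\label{ext2}
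\Ext^1_B(Y,Y')\xrightarrow{\ f^*\ }\Ext^1_B(M\otimes W,Y')\longrightarrow\Ext^2_\La(X,X').
\end{equation}

\begin{lem}\label{quot}
If $\La$ satisfies {\rm(G)}, then so does $B$.
\end{lem}

\begin{proof}
For $B$-modules the groups $\Ext^2_B$ and $\Ext^2_\La$ agree. By (\ref{dual}) and Yoneda's lemma, $B\otimes_\La E_\La\otimes_\La B\cong E_B$. Hence $\wt B$ is the graded factor algebra of $\wt\La$ by the idempotent of the extension vertex, and the result follows.
\end{proof}

For the rest of the section we assume that $\La$ satisfies (G), and that $M=M_1\oplus M_2$ with both summands nonzero. We define
$$\Gamma=\begin{pmatrix}k\times k&0\\ M_1\oplus M_2&B\end{pmatrix}=B[M_1][M_2].$$
Thus the extension vertex of $\La$ is split into two vertices $1$ and $2$, and the corresponding projective modules $P_1$ and $P_2$ have radicals $M_1$ and $M_2$. Their tops $S_1$ and $S_2$ are injective, and $\gldim\Gamma\le2$. For a module $Z$ over $\Gamma$ or $\wt\Gamma$ we denote by $Z(1)$ and $Z(2)$ the vector spaces at these two vertices.

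\begin{prop}\label{pairs}
(a) The $\wt\La$-modules can be identified with the pairs $(Z,\varphi)$, where $Z$ is a $\wt\Gamma$-module and $\varphi:Z(1)\to Z(2)$ is a linear isomorphism. A grading of such a module gives a grading of $Z$ for which $\varphi$ has degree zero.

(b) $\Gamma$ satisfies {\rm(G)}.
\end{prop}

\begin{proof}
(a) Let $\rho:\mod\La\to\mod\Gamma$ be the exact functor which sends $(W,Y,f)$ to the module with $W$ at both vertices $1$ and $2$, with $B$-part $Y$, and with the two components of $f$ as structure maps. It identifies $\La$-modules with $\Gamma$-modules $Z$ equipped with an isomorphism $Z(1)\to Z(2)$.

The functor $\rho$ preserves projective modules, and $\Hom_\La(X,Y')=\Hom_\Gamma(\rho X,Y')$ for every $B$-module $Y'$. Hence $\Ext^2_\La(X,Y')\cong\Ext^2_\Gamma(\rho X,Y')$. Since $S$, $S_1$ and $S_2$ are injective, it follows that $\rho$ induces isomorphisms $\Ext^2_\La(X,X')\cong\Ext^2_\Gamma(\rho X,\rho X')$ for all $X$ and $X'$. By (\ref{dual}) we obtain functorial isomorphisms
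$$\Hom_\La(E_\La\otimes X,X')\cong\Hom_\Gamma(E_\Gamma\otimes\rho X,\rho X'),$$
and (a) follows.

(b) Let $Z$ be a $\wt\Gamma$-module. Adding copies of $S_1$ or $S_2$ we get a module $Z'$ with $\dim Z'(1)=\dim Z'(2)$, and hence a $\wt\La$-module $(Z',\varphi)$. This module is gradable, so $Z'$ and its summand $Z$ are gradable.

Choose $n$ with $\wt\La_n=0$. Then $(Z',\varphi)$ has a filtration of length $n$ with $\theta=0$ on each factor. The same is then true for $Z'$, so $\wt\Gamma_n$ annihilates $Z$. Taking $Z=\wt\Gamma/\wt\Gamma_{>n}$ we see that $\wt\Gamma_n=0$, so $\Gamma$ is $\tau_2$-finite.
\end{proof}

The freedom in the choice of $\varphi$ imposes a strong restriction on $\Der(\Gamma)$.

\begin{prop}\label{glue}
Let $X\in\Der(\Gamma)$ be indecomposable. If $\Hom(P_1,X)\ne0$ and $\Hom(P_2,F^dX)\ne0$, then $d=0$.
\end{prop}

\begin{proof}
By Lemma \ref{dense}(a), $Z=\wt X$ is an indecomposable graded $\wt\Gamma$-module. The space $Z(1)$ is nonzero in degree $d_1=0$, and $Z(2)$ is nonzero in degree $d_2=d$. In particular $Z$ is not simple. Add copies of $S_1$ or $S_2$, in degree zero, to get a graded module $Z'$ such that $V_1=Z'(1)$ and $V_2=Z'(2)$ have the same dimension.

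The algebra $R=\End(Z')$ is graded, and $R/\rad R$ is concentrated in degree zero. As $Z$ has multiplicity one in $Z'$, it determines an algebra homomorphism $\chi:R\to k$. The projection onto $Z$ acts nontrivially on the part of degree $d_j$ of $V_j$. So a graded composition series of the $R$-module $V_j$ has a factor $V_j^+/V_j^-$ which is one dimensional, lies in degree $d_j$, and on which $R$ acts by $\chi$.

Choose a basis of $V_j$ which contains bases of $V_j^-$ and $V_j^+$, and let $x_j$ be the basis vector in $V_j^+\setminus V_j^-$. Let $\varphi:V_1\to V_2$ be given by a bijection between the two bases with $\varphi(x_1)=x_2$. For every $v\in V_1$, the coefficient of $x_1$ in $v$ equals the coefficient of $x_2$ in $\varphi(v)$.

The $\wt\La$-module $(Z',\varphi)$ is gradable, which gives a second grading of $Z'$. For $t\in k^*$ let $\delta$ and $\delta'$ be the linear maps on $Z'$ which multiply by $t^i$ in degree $i$, for the first and the second grading respectively. Then $g=\delta^{-1}\delta'$ is an invertible element of $R$. Hence $\delta'=\delta g$ preserves $V_j^+$ and $V_j^-$, and the coefficient of $x_j$ in $\delta'(x_j)$ is $t^{d_j}\chi(g)$. But $\delta'$ commutes with $\varphi$, so $\varphi(\delta'x_1)=\delta'x_2$. Comparing coefficients we get $t^d=1$ for all $t\in k^*$, and so $d=0$.
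\end{proof}

We will apply this to paths which come from $\Der(B)$.

\begin{lem}\label{transfer}
Let $N_1$ and $N_2$ be indecomposable summands of $M_1$ and $M_2$ respectively. If $N_1\pth\tau N_2$ in $\Der(B)$, then $P_1\pth\tau^2P_2$ in $\Der(\Gamma)$.
\end{lem}

\begin{proof}
The restriction functor $\mod B[M_1]\to\mod B$ has the fully faithful right adjoint $Y\mapsto(\Hom(M_1,Y),Y,\mathrm{ev})$, which preserves injective modules. Applying it to bounded complexes of injective modules we get a fully faithful functor $J:\Der(B)\to\Der(B[M_1])\subseteq\Der(\Gamma)$. By adjunction and (\ref{SM}) we have
$$\Hom(P_1,JY)\cong\Hom(M_1,Y),\qquad \Hom(S_2[-1],JY)\cong\Hom(M_2,Y).$$
The first formula gives a nonzero map $P_1\to JN_1$. Put $N=\tau N_2$, computed in $\Der(B)$. Then $\Hom(M_2,N[1])\ne0$, so the second formula gives $\Hom(\nu P_2,JN[2])\ne0$. By Serre duality there is a nonzero map $JN\to\nu^2P_2[-2]=\tau^2P_2$. Since $JN_1\pth JN$, we are done.
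\end{proof}

\section{Paths and fundamental domains}

In this section $\cD$ is the bounded derived category of a connected piecewise hereditary algebra different from $k$. By Happel's theorem \cite{H2}, $\cD\simeq\Der(\cH)$, where $\cH$ is either $\mod H$ for a hereditary algebra $H$ or $\coh\XX$ for a weighted projective line $\XX$. We use freely the standard description of these categories in \cite{H1} and \cite{GL}. Note that $\tau X\pth X$ for all indecomposable $X$ in $\cD$.

An indecomposable object is \emph{transjective} if $\cD\simeq\Der(H)$ and the object has the form $\tau^iQ[j]$ with $Q$ projective. The other indecomposable objects will be called \emph{regular}. A transjective object lies on no cycle of nonisomorphisms.

\begin{lem}\label{slice}
Let $N_1,\dots,N_r$ be transjective, with $r\geq1$, and suppose there is no path $N_i\pth\tau N_j$ for $i\ne j$. Then we can write $\cD=\Der(H)$ so that all $N_i$ are projective $H$-modules. For $r=1$ we can do this so that $\Hom(N_1,Q)\ne0$ for every indecomposable projective $H$-module $Q$.
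\end{lem}

\begin{proof}
If there are several transjective components, then they are linearly ordered, and each object of one of them is a predecessor of each object of a later one. So all $N_i$ lie in the same component. Consider the objects $X$ in this component such that $X$ is a successor of some $N_i$, while $\tau X$ is not a successor of any $N_i$. They form a section containing all $N_i$, and their sum is a tilting object with hereditary endomorphism algebra. The last statement holds because nonzero maps between indecomposable projective modules over a hereditary algebra are monomorphisms.
\end{proof}

Now let $U$ be regular. A tame hereditary algebra is derived equivalent to some $\coh\XX$ of domestic type, and its regular modules correspond to the sheaves of finite length. In tubular type, each indecomposable object is sent to a sheaf of finite length by some autoequivalence \cite{LM}. So we can choose $\cH$ such that we are in one of the following cases. In each of them we define two classes $\cK\subseteq\cR$ of indecomposable objects and an additive subcategory $\cA$ of $\cD$.

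\begin{enumerate}
\item[(I)] $\cH=\mod H$ is wild and $U$ is a regular module. Here $\cK=\cR$ consists of the indecomposable regular modules. The category $\cA$ is generated by $\cR$, the preinjective modules, and the $Y[1]$ with $Y$ preprojective.
\item[(II)] $\cH=\coh\XX$ is wild and $U$ is a vector bundle. Here $\cK=\cR$ consists of the indecomposable vector bundles, and $\cA=\cH$.
\item[(III)] $\cH=\coh\XX$ and $U$ has finite length. Here $\cR$ consists of the indecomposable sheaves of finite length, and $\cK$ is the tube containing $U$. The category $\cA$ is generated by $\cR$ and the $Y[1]$ with $Y$ a vector bundle.
\end{enumerate}

In each case $\cA$ is obtained by tilting $\cH$ at a split torsion pair. It is a hereditary abelian category, and every indecomposable object of $\cD$ lies in exactly one shift $\cA[i]$. Since $\tau\cA=\cA$, it is a fundamental domain for $F$.

\begin{lem}\label{struct}
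(a) We have $\tau\cK=\cK$, and $X\pth Y$ for all $X,Y\in\cK$. A path with both ends in $\cK$ lies in $\cK$. An indecomposable object of $\cA$ with a nonzero map to an object of $\cK$ lies in $\cK$.

(b) Every indecomposable object outside $\cR$ is a predecessor or a successor of $U$. In cases {\rm(I)} and {\rm(II)} every indecomposable object of $\cA$ is a successor of $U$. The objects of $\cR\setminus\cK$ are not successors of $U$.

(c) For any $Y\in\cA$ there is a tilting object $T$ such that $B'=\End(T)^{op}$ has global dimension at most $2$, $Y$ is a $B'$-module, and the summands of $Y$ which lie in $\cR$ have projective dimension at most $1$. In case {\rm(I)}, $B'$ can be chosen hereditary.
\end{lem}

\begin{proof}
For $X,Y\in\cK$ we have $\Hom(X,\tau^nY)\ne0$ for $n\gg0$, by \cite{B} in case (I) and by \cite{LP} in case (II). So $X\pth Y$. For a tube this is clear. The remaining statements in (a) and (b) are read off from the standard descriptions.

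For (c), take $T=\tau^{-n}H$ in case (I). Otherwise let $T_0$ be the canonical tilting bundle and $\vec c$ the canonical element, and take $T=T_0(-n\vec c\,)$ in case (II) and $T=T_0(n\vec c\,)$ in case (III). For $n\gg0$ we have $\Hom(T,Y[i])=0$ for all $i\ne0$, so $Y$ is a $B'$-module. In cases (II) and (III) both $T$ and $\cR$ lie in $\cH$. Hence $\Ext^2(\cR,T)=0$, which gives the claim on projective dimension.
\end{proof}

We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] If $0\to X\to X'\to V\to0$ is a nonsplit exact sequence with $X$ indecomposable, then every indecomposable summand of $X'$ has a nonzero map to $V$.
\end{enumerate}
Indeed, a summand of $X'$ contained in $X$ would be equal to $X$. Arguments of this kind are familiar from the theory of quasitilted algebras \cite{HRS}.

\begin{lem}\label{closure}
Let $\mathcal L$ be a class of indecomposable objects of $\cH$ which contains every path whose ends it contains. Let $\cY$ be a class of objects of $\cH$ such that, for $V\in\mathcal L$,
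$$\Ext^1(V,\cY)\ne0\quad\text{implies}\quad\Hom(\cY,V)\ne0.$$
If $V'\pth V$ in $\mathcal L$ and $\Hom(\cY,V')\ne0$, then $\Hom(\cY,V)\ne0$.
\end{lem}

\begin{proof}
We may assume that $\Hom(V',V)\ne0$. Suppose that $\Hom(\cY,V)=0$. Since $\cH$ is noetherian, we may replace $V'$ by a factor and assume that no proper indecomposable factor $V''$ of $V'$ satisfies both $\Hom(\cY,V'')\ne0$ and $\Hom(V'',V)\ne0$.

Let $I\neq0$ be the image of a map $Y\to V'$ with $Y\in\cY$. Every map $V'\to V$ vanishes on $I$, so $V'/I$ has an indecomposable summand $V''$ with $\Hom(V'',V)\ne0$. Then $V''\in\mathcal L$. We have $\Ext^1(V'',I)\ne0$, for otherwise $V''$ would be a proper summand of $V'$. As $\cH$ is hereditary, $\Ext^1(V'',Y)\ne0$. Hence $\Hom(\cY,V'')\ne0$, a contradiction.
\end{proof}

The first application is a known fact about hereditary categories.

\begin{cor}\label{short}
If $X\pth V$ with $X,V\in\cH$, then there is a short path from $X$ to $V$ in $\cH$.
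\end{cor}

\begin{proof}
The path lies in $\cH$. Let $\mathcal L$ consist of all indecomposable objects of $\cH$, and let $\cY$ consist of those $Y\in\mathcal L$ with $\Hom(X,Y)\ne0$. If $0\to Y\to Y'\to V'\to0$ is nonsplit with $Y\in\cY$, then some summand of $Y'$ is in $\cY$, and it has a nonzero map to $V'$ by $(*)$. So Lemma \ref{closure} applies.
\end{proof}

For arbitrary paths in $\cD$ we get the following.

\begin{prop}\label{paths}
Let $U\pth V$ in $\cD$. Then there is an $e\ge0$ such that either there is a short path from $U$ to $F^{-e}V$, or $\Hom(U,F^{-e}V[-1])\ne0$.
\end{prop}

\begin{proof}
Assume first that $U$ is transjective, and choose $H$ as in Lemma \ref{slice} with $r=1$ and $N_1=U$. Then $V$ lies in a nonnegative shift of $\mod H$. So for some $e\ge0$ the object $F^{-e}V$ is in the standard fundamental domain, that is, it is an $H$-module or has the form $Q[1]$ with $Q$ projective. In the first case it is a successor of $U$, and we use Corollary \ref{short}. In the second case we use that $\Hom(U,Q)\ne0$.

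Now let $U$ be regular. Then $V\in\cA[e]$ for some $e\ge0$, and $V'=F^{-e}V$ lies in $\cA$. In cases (I) and (II) we have $U\pth V'$ by Lemma \ref{struct}(b). Corollary \ref{short} then gives a short path, where in case (I) we first replace $H$ by the algebra $B'$ of Lemma \ref{struct}(c) for $Y=U\oplus V'$. Corollary \ref{short} also applies in case (III) if $V'\in\cK$. Two possibilities remain in case (III).

Suppose that $V'=N[1]$ with $N$ a vector bundle. Choose $X\in\cK$ containing $U$ and of length at least the rank of the tube. Then $\Hom(X,V')\cong D\Hom(N,\tau X)\ne0$, so $U\to X\to V'$ is a short path.

Suppose finally that $V'\in\cR\setminus\cK$. Then $e\ge1$ by Lemma \ref{struct}(b). The sheaves $\tau U$ and $\tau^{-1}V'$ are supported at different points, so there is a line bundle $L$ with a nonzero map to each of them. This gives a short path $U\to L[1]\to\tau^{-1}V'[1]=F^{-(e-1)}V$.
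\end{proof}

\section{The algebras for which $\pi$ is dense}

Our aim in this section is to show that an algebra satisfying (G) is piecewise hereditary. We begin with the step of the induction. Let $\La=B[M]$ satisfy (G), and write $M=N_1\oplus\dots\oplus N_r$ with the $N_i$ indecomposable. Until Proposition \ref{step} we assume the following.
\begin{enumerate}
\item[(H)] The algebra $B$ is piecewise hereditary, and so is $\Gamma=B[M_1][M_2]$ for every decomposition $M=M_1\oplus M_2$ into nonzero summands.
\end{enumerate}

\begin{prop}\label{nopath}
For $i\ne j$ there is no path $N_i\pth\tau N_j$ in $\Der(B)$.
\end{prop}

\begin{proof}
Suppose there is one. Put $M_1=N_i$ and $M_2=\bigoplus_{l\ne i}N_l$. By Lemma \ref{transfer} we have $P_1\pth V$ in $\Der(\Gamma)$, where $V=\tau^2P_2$. We apply Proposition \ref{paths} in the block of $\Der(\Gamma)$ containing this path, and get an integer $e\geq0$.

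We have $V=F^{-1}\nu P_2=F^{-2}P_2[2]$. So $\Hom(P_1,F^{-e}V[-1])=0$, by (\ref{rigid}) for $\Gamma$. Hence there is a short path $P_1\to X\to F^{-e}V$. But
$$\Hom(X,F^{-e}V)\cong D\Hom(P_2,F^{e+1}X)$$
and $e+1\ne0$, which contradicts Proposition \ref{glue}.
\end{proof}

We now choose a hereditary abelian subcategory in each block of $\Der(B)$.

If the block contains a regular summand $U=N_i$, we take the category $\cA$ attached to $U$ in section 4. Then every other summand $N_j$ in this block lies in $\cR$. For otherwise $U\pth N_j$ or $N_j\pth U$ by Lemma \ref{struct}(b). Since $U\pth\tau U$, this gives $U\pth\tau N_j$ or $N_j\pth\tau U$, contrary to Proposition \ref{nopath}.

If the block contains summands of $M$ and none of them is regular, we take a category $\mod H$ in which they are projective. This is possible by Lemma \ref{slice} and Proposition \ref{nopath}, and trivially so when the block is $\Der(k)$. In a block containing no $N_i$ we take any $\mod H$, or the category attached to any regular object.

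From now on $\cA$ denotes the product of the chosen categories. It is hereditary and contains $M$. By a \emph{triple} we mean $X=(W,Y,f)$, with $W$ a finite dimensional vector space, $Y\in\cA$ and $f:M\otimes W\to Y$. The triples form an abelian Krull--Schmidt category. We write $Y_X=Y$, and $K_X$ for the kernel of $f$ in $\cA$.

\begin{lem}\label{triples}
There are no indecomposable triples $X_1,\dots,X_s,X_{s+1}=X_1$, with $s\geq1$, such that $\Ext^1(K_{X_i},Y_{X_{i+1}})\ne0$ for all $i$.
\end{lem}

\begin{proof}
Suppose there are such triples. By Lemma \ref{struct}(c) there is an equivalence $\Der(B)\simeq\Der(B')$ such that $\gldim B'\le2$, the objects $M$ and $Y_{X_i}$ are $B'$-modules, and $\pd_{B'}M\le1$. Then $\La'=B'[M]$ has global dimension at most $2$. A derived equivalence sending a module to a module extends to the one-point extensions by these modules \cite{BL}, so $\La'$ is derived equivalent to $\La$. By Lemma \ref{dense}(b) and (c), $\La'$ satisfies (G).

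The $X_i$ are indecomposable $\La'$-modules. Since $\cA$ is hereditary, the cokernel of the map $f^*$ in (\ref{ext2}) is $\Ext^1(K_X,Y_{X'})$. Hence $\Ext^2_{\La'}(X_i,X_{i+1})\ne0$ for all $i$, contradicting Proposition \ref{cycle}.
\end{proof}

\begin{lem}\label{one}
At most one of $N_1,\dots,N_r$ is regular.
\end{lem}

\begin{proof}
Suppose that $N_1$ and $N_2$ are regular, and let $i\in\{1,2\}$. Then $N_i$ lies in the class $\cR$ of its block, so $N_i\pth\tau N_i$. By Corollary \ref{short} there is a short path $N_i\to Y_i\to\tau N_i$, and $Y_i$ lies in $\cR\subseteq\cA$. Thus $\Ext^1(N_i,Y_i)\ne0$.

Let $X_i=(k,Y_i,f_i)$, where $f_i$ is nonzero on $N_i$ and zero on the other summands of $M$. This triple is indecomposable. Now $N_2$ is a summand of $K_{X_1}$, and $N_1$ is a summand of $K_{X_2}$. So $X_1$ and $X_2$ contradict Lemma \ref{triples}.
\end{proof}

The next result is analogous to the defining property of a quasitilted algebra.

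\begin{prop}\label{dich}
If $X$ is an indecomposable triple, then $\Ext^1(K_X,\cA)=0$ or $\Ext^1(M,Y_X)=0$.
\end{prop}

\begin{proof}
Suppose both are nonzero. The summands of $M$ which are not regular are projective in $\cA$. So one summand $U$ is regular, and it is the only summand of $M$ in its block, by Lemma \ref{one} and the choice of $\cA$. Let $\cH$ and $\cK$ be attached to $U$ as in section 4.

The part of $K_X$ in the other blocks is projective. So $K_X$ has an indecomposable summand $K$ with a nonzero map to $U$. Also, $Y_X$ has an indecomposable summand $Y_0$ with $\Ext^1(U,Y_0)\neq0$, that is, with a nonzero map to $\tau U$. By Lemma \ref{struct}(a), $K$ and $Y_0$ lie in $\cK$, and $Y_0\pth\tau K$ in $\cK$.

Let $\cY$ be the class of those objects in $\cK$ which are summands of $Y_{X'}$ for some indecomposable triple $X'$ such that $K$ is a summand of $K_{X'}$. Then $Y_0\in\cY$. We show that $\cY$ and $\mathcal L=\cK$ satisfy the hypothesis of Lemma \ref{closure}.

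Let $V\in\cK$ with $\Ext^1(V,\cY)\ne0$. Then there are a triple $X'=(W,Y,f)$ as above and a nonsplit exact sequence $0\to Y\xrightarrow{u}Y^+\to V\to0$ in $\cA$. With $X^+=(W,Y^+,uf)$ we obtain a nonsplit exact sequence of triples
$$0\to X'\to X^+\to(0,V,0)\to0,$$
and $K_{X^+}=K_{X'}$. Hence $X^+$ has an indecomposable summand $X''$ such that $K$ is a summand of $K_{X''}$. By $(*)$ there is a nonzero map $X''\to(0,V,0)$, so some indecomposable summand of $Y_{X''}$ has a nonzero map to $V$. This summand is in $\cK$ by Lemma \ref{struct}(a), and therefore in $\cY$.

Lemma \ref{closure} now gives $\Hom(\cY,\tau K)\ne0$, that is, $\Ext^1(K,\cY)\ne0$. So there is an indecomposable triple $X'$ with $\Ext^1(K_{X'},Y_{X'})\ne0$. This contradicts Lemma \ref{triples} with $s=1$.
\end{proof}

We will use the theorem of Happel and Zacharia \cite{HZ}. It says that an algebra is piecewise hereditary if and only if there is a bound on the lengths of the indecomposable minimal bounded complexes of projective modules.

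\begin{prop}\label{step}
If $\La=B[M]$ satisfies {\rm(G)} and {\rm(H)}, then $\La$ is piecewise hereditary.
\end{prop}

\begin{proof}
Any $X\in\Der(\La)$ is the cone of a morphism $S[-1]\otimes W\to Y$, with $Y\in\Der(B)$ and $W$ a graded vector space. By (\ref{SM}) this morphism corresponds to a morphism $\psi:M\otimes W\to Y$, and a direct sum decomposition of $\psi$ gives one of $X$. Write $W=\bigoplus W_i[i]$ and $Y=\bigoplus Y_i[i]$, with $Y_i\in\cA$. The only possible nonzero components of $\psi$ are shifts of maps
$$f_i:M\otimes W_i\to Y_i,\qquad g_i:M\otimes W_i\to Y_{i+1}[1].$$

By Proposition \ref{dich} we can write
$$(W_i,Y_i,f_i)=(W_i',Y_i',f_i')\oplus(W_i'',Y_i'',f_i''),$$
with $\Ext^1(\Ker f_i',\cA)=0$ and $\Ext^1(M,Y_i'')=0$. By the second condition $g_i$ maps into $Y'_{i+1}[1]$. By the first condition, and since $\cA$ is hereditary, the restriction of $g_i$ to $M\otimes W_i'$ equals $\eta_if_i'$ for some $\eta_i:Y_i'\to Y_{i+1}'[1]$.

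The $\eta_i$ define an endomorphism $\eta$ of $Y$ which is zero on the $Y_i''$, and $\eta^2=0$ since $\Ext^2(\cA,\cA)=0$. Replace $\psi$ by $(1-\eta)\psi$. This does not change the $f_i$, and now $g_i$ vanishes on $M\otimes W_i'$. Therefore $\psi$ is the direct sum, over all $i$, of morphisms
$$M\otimes(W_i''[i]\oplus W_{i+1}'[i+1])\longrightarrow Y_i''[i]\oplus Y_{i+1}'[i+1].$$

So if $X$ is indecomposable, then up to a shift we have $W=W_0\oplus W_1[1]$ and $Y=Y_0\oplus Y_1[1]$. Since $B$ is a finite sum of shifts of objects of $\cA$, all objects of $\cA$ have their cohomology in a fixed finite range of degrees. It follows that the cohomology of an indecomposable object of $\Der(\La)$ lies in an interval of bounded length. As $\gldim\La\le2$, the minimal projective resolutions of these objects have bounded length, and we conclude by \cite{HZ}.
\end{proof}

We can now prove the conjecture of Amiot and Oppermann.

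\begin{thm}\label{main}
Let $\La$ be a $\tau_2$-finite algebra of global dimension at most $2$ over an algebraically closed field. The following are equivalent.

(a) The functor $\pi:\Der(\La)\to\cC_\La$ is dense.

(b) The orbit category $\Der(\La)/F$ has a triangulated structure for which the projection from $\Der(\La)$ is a triangle functor.

(c) Every finite dimensional $\wt\La$-module is gradable.

(d) $\La$ is piecewise hereditary.
\end{thm}

\begin{proof}
That (d) implies (a) is Keller's theorem \cite{K}. Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{dense}(c).

It remains to show that an algebra $\La$ satisfying (G) is piecewise hereditary. We use induction on the sum of the squares of the valences of the vertices of its quiver, where the valence is the number of incident arrows. If there are no arrows, then $\La$ is semisimple. Otherwise, by Corollary \ref{acyclic}, we can write $\La=B[M]$ with $M\ne0$.

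The quiver of $B$ is obtained by deleting the extension vertex. For a decomposition $M=M_1\oplus M_2$ into nonzero summands, the quiver of $\Gamma$ is obtained by splitting this vertex into two vertices of positive valence. Both operations decrease the sum. The algebras $B$ and $\Gamma$ satisfy (G), by Lemma \ref{quot} and Proposition \ref{pairs}(b), so they are piecewise hereditary by induction. Thus (H) holds, and the theorem follows from Proposition \ref{step}.
\end{proof}

We end with a small example showing how an object outside the image of $\pi$ arises.

\begin{exmp}
Let $B$ be the path algebra of $a\to b\to c$, and let $M=S_a\oplus S_c$. Then $\La=B[M]$ has the additional arrows $\omega\to a$ and $\omega\to c$, and the path $\omega\to a\to b$ is zero. The algebra $\wt\La$ has one more arrow $b\to\omega$, and all paths of length two in the resulting oriented triangle are zero. So $\La$ is $\tau_2$-finite.

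In $\mod B$ there is a path $S_c\to P_b\to S_b=\tau S_a$, of the kind excluded in Proposition \ref{nopath}. Let $X=(k,P_b,f)$, where $f$ embeds $S_c$ and vanishes on $S_a$. Then $X$ is indecomposable. We have $\Ext^1_B(P_b,P_b)=0$ and $\Ext^1_B(S_a,P_b)\ne0$, so $\Ext^2_\La(X,X)\ne0$ by (\ref{ext2}). For any nonzero $\theta:E\otimes X\to X$ the $\wt\La$-module $(X,\theta)$ is not gradable, and the corresponding object of $\cC_\La$ does not come from $\Der(\La)$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{A} C.~Amiot: \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}. Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem{AO} C.~Amiot, S.~Oppermann: \emph{The image of the derived category in the cluster category}. Int. Math. Res. Not. (2013), no. 4, 733--760.

\bibitem{ABS} I.~Assem, Th.~Br\"ustle, R.~Schiffler: \emph{Cluster-tilted algebras as trivial extensions}. Bull. Lond. Math. Soc. 40 (2008), 151--162.

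\bibitem{ABST} I.~Assem, Th.~Br\"ustle, R.~Schiffler, G.~Todorov: \emph{Cluster categories and duplicated algebras}. J. Algebra 305 (2006), 548--561.

\bibitem{B} D.~Baer: \emph{Wild hereditary Artin algebras and linear methods}. Manuscripta Math. 55 (1986), 69--82.

\bibitem{BL} M.~Barot, H.~Lenzing: \emph{One-point extensions and derived equivalence}. J. Algebra 264 (2003), 1--5.

\bibitem{BMRRT} A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten, G.~Todorov: \emph{Tilting theory and cluster combinatorics}. Adv. Math. 204 (2006), 572--618.

\bibitem{CPR} J.~A.~Cappa, M.~I.~Platzeck, I.~Reiten: \emph{Fundamental domains of cluster categories inside module categories}. arXiv preprint (2011).

\bibitem{GL} W.~Geigle, H.~Lenzing: \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}. Lecture Notes in Mathematics 1273, Springer (1987), 265--297.

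\bibitem{GG} R.~Gordon, E.~L.~Green: \emph{Graded Artin algebras}. J. Algebra 76 (1982), 111--137.

\bibitem{H1} D.~Happel: \emph{Triangulated categories in the representation theory of finite dimensional algebras}. London Math. Soc. Lecture Note Series 119 (1988).

\bibitem{H2} D.~Happel: \emph{A characterization of hereditary categories with tilting object}. Invent. Math. 144 (2001), 381--398.

\bibitem{HRS} D.~Happel, I.~Reiten, S.~O.~Smal\o: \emph{Tilting in abelian categories and quasitilted algebras}. Mem. Amer. Math. Soc. 120 (1996), no. 575.

\bibitem{HZ} D.~Happel, D.~Zacharia: \emph{A homological characterization of piecewise hereditary algebras}. Math. Z. 260 (2008), 177--185.

\bibitem{K} B.~Keller: \emph{On triangulated orbit categories}. Doc. Math. 10 (2005), 551--581.

\bibitem{KR} B.~Keller, I.~Reiten: \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}. Adv. Math. 211 (2007), 123--151.

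\bibitem{LM} H.~Lenzing, H.~Meltzer: \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}. CMS Conf. Proc. 14 (1993), 313--337.

\bibitem{LP} H.~Lenzing, J.~A.~de la Pe\~na: \emph{Wild canonical algebras}. Math. Z. 224 (1997), 403--425.

\bibitem{S} T.~Stai: \emph{Differential modules over quadratic monomial algebras}. Algebr. Represent. Theory 20 (2017), 1239--1247.

\end{thebibliography}
\end{document}
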